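# A truth-table proof of the Coquand–Lombardi theorem on Krull lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand and Lombardi described the order of Joyal's lattice $\mathrm{Kr}_\ell(L)$, which classifies chains of prime ideals of a distributive lattice $L$, by the solvability of a system of inequalities in $L$. Their proof constructs the lattice of an arbitrary entailment relation and then shows that solvability is preserved by the cut rule. We give a proof that needs neither step: it writes down a solution and checks it in three one-line cases. The proof is constructive and applies to every $L$, whether or not its equality is decidable.

## 1. The theorem

Lattices are distributive and have $0$ and $1$. Finite sets are given by finite lists, and commas denote unions. For finite subsets $A,B$ of a lattice, the *sequent* $A\vdash B$ means $\bigwedge A\le\bigvee B$. This relation obeys three rules.

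* *Reflexivity:* $a\vdash a$.
* *Monotonicity:* if $A\vdash B$, then $A,C\vdash B,D$.
* *Cut:* if $A,c\vdash B$ and $A\vdash B,c$, then $A\vdash B$.

To check cut, put $a=\bigwedge A$ and $b=\bigvee B$. Then $a=a\wedge(b\vee c)=(a\wedge b)\vee(a\wedge c)\le b$. Any relation between finite subsets of a set that obeys these rules is called an *entailment relation*.

Fix a lattice $L$ and an integer $\ell\ge0$. Call the following valid sequents of $L$ *basic*:
$$\vdash 1,\qquad 0\vdash{},\qquad a,b\vdash a\wedge b,\qquad a\vee b\vdash a,b,\qquad a\vdash b\ \text{ when } a\le b .$$
Let $S$ be the set of symbols $\varphi_i(a)$, for $0\le i\le\ell$ and $a\in L$. The *Krull lattice* $\mathrm{Kr}_\ell(L)$ is the lattice with generators $S$ and relations

* **(K1)** $\varphi_i(A)\vdash\varphi_i(B)$, for $0\le i\le\ell$ and each basic sequent $A\vdash B$;
* **(K2)** $\varphi_{i+1}(a)\vdash\varphi_i(a)$, for $0\le i<\ell$ and $a\in L$.

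Thus an inequality holds in $\mathrm{Kr}_\ell(L)$ when it has a finite derivation from these relations and the distributive lattice axioms. Let $\vdash_S$ be the least entailment relation on $S$ containing (K1) and (K2). These are the definitions of [1, Definition 2.1].

The following is the main result of [1].

**Theorem** (Coquand–Lombardi [1, Theorem 2.3]). *Let $U_0,\dots,U_\ell$ and $J_0,\dots,J_\ell$ be finite subsets of $L$. The following are equivalent.*

**(a)** *In $\mathrm{Kr}_\ell(L)$,*
$$\bigwedge_{i=0}^{\ell}\ \bigwedge_{u\in U_i}\varphi_i(u)\ \le\ \bigvee_{i=0}^{\ell}\ \bigvee_{j\in J_i}\varphi_i(j).$$

**(b)** $\varphi_0(U_0),\dots,\varphi_\ell(U_\ell)\ \vdash_S\ \varphi_0(J_0),\dots,\varphi_\ell(J_\ell)$.

**(c)** *There are $x_0,\dots,x_{\ell+1}\in L$, with $x_0=0$ and $x_{\ell+1}=1$, such that*
$$x_{i+1},\,U_i\ \vdash\ J_i,\,x_i\qquad(0\le i\le\ell).\tag{1}$$

The constants $x_0$ and $x_{\ell+1}$ only serve to write the system of [1] uniformly.

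## 2. Previous work and what is new

The lattices $\mathrm{Kr}_\ell(L)$ come from Joyal's approach to dimension, developed by Español [2]. The simplest constructive proof of the Theorem that I know is the original one [1]; see also the revised companion report [3]. Apart from routine checks, it has two steps.

1. **The fundamental theorem of entailment relations**, due to Lorenzen [4] and Cederquist–Coquand [5], gives (a) ⇒ (b). Its proof in [1, Theorem 1.7] builds a lattice from finite sets of finite subsets of $S$, using an inductively defined relation. Separate inductions establish monotonicity, transitivity, compatibility with meets and conservativity.
2. **Closure of (c) under cut** gives (b) ⇒ (c). Solutions of two systems are merged, by joins on one side of the level of the cut and by meets on the other.

The later method of boundaries [6], [7, Chapter XIII] gives short proofs of the elementary criteria for Krull dimension. It bypasses $\mathrm{Kr}_\ell(L)$ and does not prove the Theorem.

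The case $\ell=1$ is an interpolation property, and related results appear in [8, 9, 10]. Chen [8, §2.12] follows the same two-step plan in an infinitary setting. Van Gool and Marquès [9] use Priestley duality, which rests on the nonconstructive prime ideal theorem. The purpose of the Theorem is to avoid that principle.

**What is new** is a direct proof of (a) ⇒ (c), through formula (2) below, which removes both steps. It constructs no auxiliary lattice, needs no normal form theorem and never merges solutions. It uses only the cut rule inside $L$ and the evaluation of a finite derivation in $\{0,1\}$. The equivalence of (a) and (b) becomes a consequence of the argument.

The tools are old. Eliminating variables row by row is the device of Kalmár's completeness proof [11]. Reading an interpolant off a truth table is a standard way to prove the propositional case of Lyndon's interpolation theorem [12]. The link between interpolants and reachable sets is familiar from model checking [13]. To my knowledge, these ideas have not been used to prove the Theorem.

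## 3. The proof

We use the cut rule of $L$ in an iterated form.

> **Splitting.** Let $F\subseteq L$ be finite. If $A,P\vdash B,F\setminus P$ for every $P\subseteq F$, then $A\vdash B$.

For $F=\emptyset$ there is nothing to prove. Otherwise, pick $c\in F$. For each $P\subseteq F\setminus\{c\}$, cut $c$ between the sequents for $P\cup\{c\}$ and for $P$. This gives the hypothesis for $F\setminus\{c\}$, and we conclude by induction.

### (a) ⇒ (c)

Fix a derivation of (a). Let $F$ be the finite set of elements of $L$ occurring in it; this includes all the $U_i$ and $J_i$. Let $\Gamma$ be the finite set of basic sequents that it uses through (K1). For $P\subseteq F$, write $P'=F\setminus P$. Call $P$ *$i$-good* if

$$U_i\subseteq P,\qquad J_i\subseteq P',\qquad\text{and no sequent } A\vdash B \text{ of }\Gamma\text{ has } A\subseteq P \text{ and } B\subseteq P'.$$

Put $X_{\ell+1}=\{\emptyset\}$. For $i=\ell,\dots,0$, let $X_i$ consist of the $i$-good sets that contain some member of $X_{i+1}$ as a subset. Define

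$$\boxed{\,x_i=\bigvee_{P\in X_i}\ \bigwedge P\,}\qquad(0\le i\le\ell+1).\tag{2}$$

*The endpoints.* Clearly $x_{\ell+1}=1$. A member of $X_0$ would start a chain $P_0\supseteq\dots\supseteq P_\ell$ in which each $P_i$ is $i$-good. Give $\varphi_i(a)$ the value $1$ if $a\in P_i$ and the value $0$ if $a\in P_i'$. These values satisfy every relation used in the derivation: (K1) by goodness, and (K2) because $P_{i+1}\subseteq P_i$. They therefore satisfy (a), which now reads $1\le0$ in $\{0,1\}$. So $X_0$ is empty, and $x_0=0$.

*The sequents* (1). By splitting, it suffices to show that for each $P\subseteq F$,
$$x_{i+1},\,U_i,\,P\ \vdash\ J_i,\,x_i,\,P'.$$
By the definition of $X_i$, one of the following cases occurs.

* $P\in X_i$. Then $P\vdash x_i$.
* $P$ is not $i$-good. Then $U_i$ meets $P'$, or $P$ meets $J_i$, or a sequent of $\Gamma$ gives $P\vdash P'$.
* Every $Q\in X_{i+1}$ meets $P'$. Then each $\bigwedge Q\le\bigvee P'$, so $x_{i+1}\vdash P'$.

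In each case the required sequent follows by reflexivity and monotonicity.

### (c) ⇒ (b)

If $A\vdash B$ in $L$, then repeated use of (K1) and cut gives
$$\varphi_i(A)\ \vdash_S\ \varphi_i\big(\textstyle\bigwedge A\big)\ \vdash_S\ \varphi_i\big(\bigvee B\big)\ \vdash_S\ \varphi_i(B).$$
So we may apply $\varphi_i$ to the $i$-th sequent of (1). Put $y_i=\varphi_i(x_i)$ for $i\le\ell$, and $y_{\ell+1}=\varphi_\ell(1)$. Using (K2) when $i<\ell$, we obtain
$$y_{i+1},\,\varphi_i(U_i)\ \vdash_S\ \varphi_i(J_i),\,y_i\qquad(0\le i\le\ell).$$
By (K1) we also have $\vdash_S y_{\ell+1}$ and $y_0\vdash_S{}$. Cutting $y_0,\dots,y_{\ell+1}$ in turn gives (b).

### (b) ⇒ (a)

The order of $\mathrm{Kr}_\ell(L)$ induces an entailment relation on $S$ that contains (K1) and (K2). It therefore contains $\vdash_S$. ∎

### Remarks

**Constructivity.** The proof never tests an equality or inequality in $L$. When equality in $L$ is not decidable, read $F$ as a list with one entry for each occurrence in the derivation. Whenever the derivation treats two occurrences $a,b$ as equal, include the basic sequents $a\vdash b$ and $b\vdash a$ in $\Gamma$. Good sets then give these occurrences the same value.

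A subset of $F$ means a vector of zeros and ones indexed by this list. Goodness, membership in $X_i$ and the three cases are decided by inspecting finitely many such vectors. No form of excluded middle or choice is used.

**Size.** Formula (2) can have exponentially many terms in $|F|$. If a derivation of (b) is already available, the merging procedure of [1] may give smaller solutions. The gain claimed here is in the proof, not in running time.

## 4. The dimension criteria

For completeness, we deduce the characterisations of Krull dimension for lattices and rings given in [1]. These deductions follow [1] and are not claimed as new. Let $\ell\ge1$.

By definition [1, Definition 2.7], $\dim L\le\ell-1$ means that for all $t_1,\dots,t_\ell\in L$,
$$\varphi_0(t_1)\wedge\dots\wedge\varphi_{\ell-1}(t_\ell)\ \le\ \varphi_1(t_1)\vee\dots\vee\varphi_\ell(t_\ell)\quad\text{in }\mathrm{Kr}_\ell(L).\tag{3}$$
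Put $t_0=0$ and $t_{\ell+1}=1$. Then (3) is condition (a) for $U_i=\{t_{i+1}\}$ and $J_i=\{t_i\}$. The Theorem gives the following at once.

**Corollary 1** ([1, Theorem 2.9]). *We have $\dim L\le\ell-1$ if and only if, for all $t_1,\dots,t_\ell\in L$, there are $x_1,\dots,x_\ell\in L$ with*
$$x_1\wedge t_1=0,\qquad x_{i+1}\wedge t_{i+1}\le x_i\vee t_i\quad(1\le i<\ell),\qquad x_\ell\vee t_\ell=1 .$$

For a commutative ring $R$, let $\mathrm{Zar}(R)$ be the lattice of radicals of finitely generated ideals. Its meet is intersection, its join is the radical of the sum, and it is generated by the elements $D(r)=\sqrt{Rr}$. By definition, $\dim R=\dim\mathrm{Zar}(R)$.

**Corollary 2** ([1, Corollary 3.6]). *We have $\dim R\le\ell-1$ if and only if, for all $t_1,\dots,t_\ell\in R$, there are $a_i\in R$ and $m_i\in\mathbb N$ with*
$$t_1^{m_1}\Big(\cdots\big(t_\ell^{m_\ell}(1+a_\ell t_\ell)+\cdots\big)+a_1t_1\Big)=0.\tag{4}$$

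*Proof.* It suffices to test (3) on generators of the lattice. Indeed, with the other variables fixed, (3) has the form
$$c\wedge\varphi_{i-1}(t_i)\le d\vee\varphi_i(t_i).$$
The $\varphi_i$ are lattice morphisms by (K1). Both sides therefore preserve binary meets and joins in $t_i$, and the inequality holds for $t_i=0$ and $t_i=1$. Its solutions form a sublattice, so we can pass from generators to arbitrary elements one variable at a time.

Now fix $t_1,\dots,t_\ell\in R$, and put $t_0=0$ and $t_{\ell+1}=1$. Define multiplicative monoids
$$M_{\ell+1}=\{1\},\qquad M_i=\{\,t_{i+1}^{\,m}\,r+a\,t_i\ :\ m\in\mathbb N,\ r\in M_{i+1},\ a\in R\,\}.$$
An identity (4) exists exactly when $0\in M_0$. By the Theorem, we must show that this is equivalent to the solvability in $\mathrm{Zar}(R)$ of
$$x_0=D(0),\qquad x_{\ell+1}=R,\qquad x_{i+1}\wedge D(t_{i+1})\le x_i\vee D(t_i)\quad(0\le i\le\ell).\tag{5}$$

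Suppose $0\in M_0$. Then there are $r_{\ell+1}=1,\ r_\ell,\ \dots,\ r_0=0$, with each $r_i$ of the form $t_{i+1}^{\,m}r_{i+1}+at_i$. The elements $x_i=D(r_i)$ satisfy (5), since
$$D(r_{i+1})\wedge D(t_{i+1})\le D(r_i-at_i)\le D(r_i)\vee D(t_i).$$

Conversely, assume (5). We show by descending induction that $M_i$ meets $x_i$. This is clear for $i=\ell+1$. If $r\in M_{i+1}\cap x_{i+1}$, then $t_{i+1}r\in\sqrt{x_i+Rt_i}$. Hence $t_{i+1}^{\,m}r^m+at_i\in x_i$ for some $m$ and $a$, and this element lies in $M_i$. It follows that $M_0$ contains a nilpotent element, and therefore contains $0$. ∎
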